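\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^{n+1}}
\newcommand{\Mi}{\mathbb R^{n+1,1}}
\newcommand{\M}{\mathbf M}
\newcommand{\Q}{\mathbf Q}
\newcommand{\E}{\mathbf E}
\newcommand{\D}{D\!\!\!\!/\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Hyperbolic quasi-local mass]{Hyperbolic quasi-local mass and a conjecture of Shi and Tam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega^{n+1}$, $n\ge2$, be compact with scalar curvature $R\ge-n(n+1)$ and boundary $\Sigma$ of mean curvature $H>0$. Let $X$ be an isometric immersion of $\Sigma$ into $\Hy\subset\Mi$ with mean curvature $H_0$. Under spin assumptions, Hijazi, Montiel and Raulot proved that $\int_\Sigma\big(H_0-H+c(H_0-H)^2/H\big)X$ is future timelike or zero for $c=1/2$. For convex $\Sigma$, Shi and Tam conjectured that this vector is future causal for $c=0$. We disprove the conjecture in every dimension; for $n=2$ it fails even for round spheres. We prove it when the principal curvatures satisfy $\sigma_2/\sigma_1\ge1$, and the bound $1$ is optimal. For all strictly convex $\Sigma$ we lower $c$ below $1-1/\sqrt3$ and remove the spin assumption. For general isospin immersions we extend the theorem of Hijazi, Montiel and Raulot to the range $H>-n$.
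\end{abstract}

\maketitle

\section{Introduction}

The Positive Mass Theorem has a counterpart for compact manifolds, due to Shi and Tam \cite{ST1}: a convex Euclidean domain has the largest total mean curvature among mean convex manifolds with non-negative scalar curvature and the same boundary metric. Wang and Yau \cite{WY} began the study of the corresponding problem for a negative lower bound on the scalar curvature, where the mass becomes a vector of Minkowski space.

Throughout, $n\ge2$ and $(\Hy,b)$ is the upper unit hyperboloid of $\Mi$; other negative curvatures are obtained by scaling. A \emph{fill-in} of a closed manifold $(\Sigma^n,\gamma)$ is a smooth, compact, connected, oriented Riemannian manifold $(\Omega,g)$ with boundary $(\Sigma,\gamma)$ and scalar curvature $R\ge-n(n+1)$. Its mean curvature $H$ is the \emph{trace} of the shape operator, positive for a ball. For an isometric immersion $X:\Sigma\to\Hy$ with unit normal $\nu$, let $A=d\nu$ be the shape operator, $\kappa_i$ its eigenvalues, $\sigma_j$ their elementary symmetric functions and $H_0=\sigma_1$. We call $\Sigma$ \emph{strictly convex} if it bounds a convex body $D\subset\Hy$ and $A>0$ for the outward normal. When $H>0$ we put
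\[
\M=\int_\Sigma(H_0-H)X\,d\Sigma,\qquad \Q=\int_\Sigma\frac{(H_0-H)^2}{H}X\,d\Sigma .
\]
The vector $\Q$ is future timelike unless $H\equiv H_0$. Let $\M_\alpha$ be obtained from $\M$ by multiplying the time component by $\alpha$, and let $B(r)$ be the ball of radius $r$ about $(0,\dots,0,1)$.

\begin{theorem}[\cite{ST2} for $n=2$; \cite{K}]\label{ST}
Let $\Sigma=\partial D$ be strictly convex with $B(R_1)\subset D\subset B(R_2)$. For every spin fill-in with $H>0$, the vector $\M_\alpha$ is future causal or zero, where
\[
\alpha=\coth R_1+\frac1{\sinh R_1}\Big(\frac{\sinh^2R_2}{\sinh^2R_1}-1\Big)^{1/2}.
\]
\end{theorem}

Shi and Tam conjectured that one can take $\alpha=1$, that is, that \emph{$\M$ itself is future causal or zero}; see the introduction of \cite{ST2}, and that of \cite{HMR} for general $n$. Hijazi, Montiel and Raulot eliminated $\alpha$, together with convexity, by enlarging the integrand.

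\begin{theorem}[\cite{HMR}]\label{HMRthm}
If $\Omega$ is a spin fill-in with $H>0$ and $X$ is an isometric and isospin immersion, then
$\M+\frac12\Q=\int_\Sigma\frac{H_0^2-H^2}{2H}X\,d\Sigma$
is future timelike or zero.
\end{theorem}

Here isospin means that $X$ and $\Omega$ induce the same spin structure on $\Sigma$. More recently, B\"ar \cite{Baer} bounded $\int_\Sigma H$ for spin fill-ins under an arbitrary lower bound for $H$. His estimate is not designed to be an equality for hyperbolic domains.

Our main result strengthens Theorems \ref{ST} and \ref{HMRthm} for strictly convex hypersurfaces, with no spin assumption. For $\zeta\in\Mi$ set
\[
V=-\<X,\zeta\>,\qquad V_\nu=-\<\nu,\zeta\>,\qquad \beta(\zeta)=\max\{0,\max_\Sigma(-V_\nu)\}.
\]
If $\zeta$ is future causal then $\beta(\zeta)\le\min_\Sigma V$, and if $\zeta\in D$ then $\beta(\zeta)=0$ (Lemma \ref{beta}).

\begin{theorem}\label{main}
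Let $\Sigma=\partial D\subset\Hy$ be strictly convex, and set
\[
\theta=\min_\Sigma\frac{\sigma_2}{\sigma_1},\qquad c_\theta=\max\Big\{0,\,1-\sqrt{\frac{1+2\theta}3}\Big\}<1-\frac1{\sqrt3}<\frac12 .
\]
For every fill-in $\Omega$ with $H>0$ and every future causal $\zeta$,
\begin{equation}\label{mainineq}
\int_\Sigma(H_0-H)V\,d\Sigma+c_\theta\,\beta(\zeta)\int_\Sigma\frac{(H_0-H)^2}{H}\,d\Sigma\ge0 .
\end{equation}
The vector $\M+c_\theta\Q$ is future timelike or zero, and it is zero if and only if $X$ extends to an isometry of $\Omega$ onto $D$. In particular, the conjecture of Shi and Tam holds if $\sigma_2\ge\sigma_1$.
\end{theorem}

The correction term cannot be dropped: the conjecture is false.

\begin{theorem}\label{counter}
Let $\Sigma\subset\Hy$ be strictly convex, let $p\in\Sigma$, and let
\[
\mu=\min\Big\{\frac{4\sigma_2}{3\sigma_1},\ \sigma_1-\max_i\kappa_i\Big\}\quad\text{at }p .
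\]
There are fill-ins of $\Sigma$ with $H>0$, diffeomorphic to a ball, whose vectors $\M$ converge, after multiplication by positive numbers, to $\mu X(p)+\nu(p)$. Hence, if $\mu<1$, then $\M$ is spacelike for some of these fill-ins.
\end{theorem}

Together, the two theorems determine two optimal constants.

\begin{corollary}\label{sharp}
Let $n\ge2$.
\begin{enumerate}
\item The conjecture holds for all strictly convex $\Sigma$ with $\sigma_2/\sigma_1\ge\theta_0$ if and only if $\theta_0\ge1$.
\item For any $0<R_1<R_2$, the least $\alpha$ for which Theorem \ref{ST} holds, with or without the spin assumption, is $\coth R_1$.
\end{enumerate}
\end{corollary}

For arbitrary immersions, Theorem \ref{HMRthm} is the case $\tau=0$ of a family of inequalities which covers all spin fill-ins with $H>-n$.

\begin{theorem}\label{spin}
Let $\Omega$ be a spin fill-in, let $X:\Sigma\to\Hy$ be an isometric and isospin immersion with unit normal $\nu$, and let $\tau\in(-1,1)$ satisfy $H+n\tau>0$. Then
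\[
\E_\tau=\int_\Sigma\Big((H_0-H)X+\frac{(H_0-H)^2}{2(H+n\tau)}(X-\tau\nu)\Big)d\Sigma
\]
is future causal or zero. Suppose that $H+H_0$ vanishes identically on no component of $\Sigma$, which can always be arranged by the choice of $\nu$. Then $\E_\tau$ is timelike or zero. It is zero if and only if $\Sigma$ is connected and $X$ extends to a local isometry $\Omega\to\Hy$ sending the outward normal to $\nu$.
\end{theorem}

For $n=2$ the embedding is provided by \cite{P,dCW}, and we obtain the following.

\begin{corollary}\label{3D}
Let $\Sigma$ be a $2$-sphere with Gauss curvature $K>-1$, isometrically embedded in $\mathbb H^3$. For every fill-in with $H>0$, the vector $\M+(1-1/\sqrt3)\Q$ is future timelike, unless the fill-in is the enclosed domain. The conjecture holds for $\Sigma$ if $H_0\le K+1$. It fails if $3H_0>4(K+1)$ somewhere, or if a principal curvature is somewhere less than $1$. For the geodesic sphere of radius $r$, it holds if $\coth r\ge2$ and fails if $\coth r<3/2$.
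\end{corollary}

We do not claim that $c_\theta$ is optimal for $\theta<1$, and the spheres with $3/2\le\coth r<2$ remain undecided.

The proof of Theorem \ref{spin} follows \cite{HMR}, with a boundary condition lying between the chirality condition used there and the MIT bag condition used in \cite{Baer}. Theorem \ref{main} uses the quasi-spherical metrics of Bartnik \cite{Bar} and Shi--Tam \cite{ST1}, which were considered on general foliations in \cite{EMW,LM}. The new points are the choice of the foliation, which moves with speed $1/V$, and a monotone quantity with a time-dependent quadratic term. For non-spin fill-ins we rely on the Positive Mass Theorem of the recent preprint \cite{HKLZ}; for spin fill-ins, and thus for $n=2$, the one in \cite{CH} suffices. Theorem \ref{counter} is proved by bending the boundary on a small scale and then restoring its metric. Boundary bending followed by a conformal correction was used by Z.~Wang \cite{Wa} on flat products, where $H$ changes sign, and the cubic term of Proposition \ref{expansion} appears in his work.

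\section{Geometric and analytic preliminaries}

\subsection{The geometric setting}

On $\Hy$ the function $V$ satisfies $\nabla^2V=Vb$, and it is positive if $\zeta$ is future causal. On a hypersurface, with intrinsic derivatives,
\begin{equation}\label{static}
\nabla^2V=V\gamma-V_\nu A,\qquad |\nabla V|^2+V_\nu^2=V^2+\<\zeta,\zeta\>.
\end{equation}
Recall that a vector $\xi$ is future timelike if and only if $-\<\xi,\zeta\>>0$ for all future null $\zeta$. The weak inequalities characterize the vectors which are future causal or zero.

\begin{lemma}\label{beta}
Let $\Sigma=\partial D$ be strictly convex. If $\zeta\in D$, then $\beta(\zeta)=0$. If $\zeta$ is future causal, then $V\ge\beta(\zeta)$ on $\Sigma$, with equality at one point at most.
\end{lemma}

\begin{proof}
For $p\in\Sigma$ we have $\<\cdot,\nu(p)\>\le0$ on $D$, with equality only at $p$. This gives the first claim. Suppose that $\beta=\<\nu(p),\zeta\>>0$. Then $\zeta'=\zeta-\beta\nu(p)$ satisfies $\<\zeta',\zeta'\>\le-\beta^2$ and $\<\zeta',X(p)\><0$. The reverse Cauchy--Schwarz inequality gives $-\<X,\zeta'\>\ge\beta$, so $V\ge\beta-\beta\<X,\nu(p)\>$.
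\end{proof}

\begin{lemma}\label{extend}
Let $F:\Omega\to\Mi$ satisfy $\nabla^2F=g\otimes F$. If along $\Sigma$ it equals $X$ and has outward derivative $\nu$, then $F$ is a local isometry into $\Hy$.
\end{lemma}

\begin{proof}
For an orthonormal frame $e_i$, the tensor $\sum dF(e_i)\otimes dF(e_i)-F\otimes F$ has zero derivative. On $\Sigma$, hence everywhere, it is the inverse Minkowski metric. Thus $(dF(e_1),\dots,dF(e_{n+1}),F)$ is a Lorentz frame at each point.
\end{proof}

\subsection{Two deformations of metrics}

Write $\rho_g=R_g+n(n+1)$ and $a_n=4n/(n-1)$.

\begin{lemma}\label{conformal}
Let $g$ be any metric on $\Omega$, and let $\psi>-1$ solve
\begin{equation}\label{psi}
a_n\big(-\Delta\psi+(n+1)\psi\big)+\rho_g(1+\psi)=0,\qquad\psi|_\Sigma=0 .
\end{equation}
Then $\tilde g=(1+\psi)^{4/(n-1)}g$ is a fill-in with the same boundary metric. Its mean curvature is $\tilde H=H+\frac{a_n}2\partial_{\rm out}\psi$, and for every smooth function $U$,
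\begin{equation}\label{green}
2\int_\Sigma U(\tilde H-H)=\int_\Omega U\rho_g(1+\psi)+a_n\int_\Omega\psi\big((n+1)U-\Delta U\big).
\end{equation}
\end{lemma}

\begin{proof}
With $q=\frac{n+3}{n-1}$, the conformal transformation law reads
\[
(1+\psi)^q\rho_{\tilde g}=-a_n\Delta\psi+\rho_g(1+\psi)+n(n+1)\big((1+\psi)^q-1-\psi\big).
\]
By convexity the last term is at least $a_n(n+1)\psi$, so $\rho_{\tilde g}\ge0$. The formula for $\tilde H$ is the transformation law of the mean curvature, and \eqref{green} is Green's formula.
\end{proof}

We shall use \cite[Theorem 5]{BMN}: if two metrics $g,g'$ on a compact manifold agree at the boundary and $H_g>H_{g'}$, then for every $\eps>0$ and every neighborhood of the boundary, there is a metric equal to $g$ outside that neighborhood and to $g'$ near the boundary, with scalar curvature at least $\min(R_g,R_{g'})-\eps$.

\begin{lemma}\label{glue}
Attach to a fill-in $\Omega$, along $(\Sigma,\gamma)$, a manifold with $R\ge-n(n+1)$ in which $\Sigma$ has mean curvature $H'$ for the normal pointing away from $\Omega$. If $H>H'>0$, the union carries a smooth metric with $R\ge-n(n+1)$ which is unchanged outside a given neighborhood of $\Sigma$.
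\end{lemma}

\begin{proof}
On either side write the metric as $dr^2+\gamma_r$, with $r\le0$ in $\Omega$. The level sets have mean curvature $H_r>0$ for small $|r|$. Replacing $dr^2$ by $e^{2\chi(r)}dr^2$ changes the scalar curvature by
\[
(e^{-2\chi}-1)(R-R_{\gamma_r})+2e^{-2\chi}\chi'H_r .
\]
Take $\chi=0$ for $|r|\ge r_0$ and $\chi=\pm\delta e^{-1/(r_0-|r|)}$ for $|r|<r_0$, with the plus sign in $\Omega$. Then $\chi'\ge|\chi|/r_0^2$. For small $r_0$ and $\delta$ we get $R>-n(n+1)$ for $|r|<r_0$ on both sides, and $H>H'$ persists. Now extend the outer metric smoothly across $\Sigma$ in its new Fermi coordinates, and apply the theorem just quoted.
\end{proof}

\subsection{Quasi-spherical metrics}

Let closed hypersurfaces $(\Sigma_t,\gamma_t)$ move in $\Hy$ by $\partial_tX=f\nu$. Then
\begin{equation}\label{evol}
\partial_tA=-\nabla^2f+f(1-A^2),\qquad\partial_t(H_0\,d\Sigma)=\big(-\Delta f+f(2\sigma_2+n)\big)d\Sigma .
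\end{equation}
Since $\Delta V=nV-H_0V_\nu$, it follows that
\begin{equation}\label{first}
\frac d{dt}\int_{\Sigma_t}VH_0=2\int_{\Sigma_t}f(V\sigma_2+V_\nu\sigma_1).
\end{equation}

Suppose that $f>0$ and that the $\Sigma_t$ are strictly convex. In the metric $g_u=u^2f^2dt^2+\gamma_t$ the slices have shape operator $A/u$ and mean curvature $H=H_0/u$. By the Riccati and Gauss equations, $g_u$ has scalar curvature $-n(n+1)$ if and only if
\begin{equation}\label{QS}
\partial_t(H\,d\Sigma)=\big(-\Delta(uf)+f(u+u^{-1})\sigma_2+nfu\big)d\Sigma .
\end{equation}
For $L=uf$ this takes the form $fH_0\,\partial_tL=L^2\Delta L-(\sigma_2+n)L^3+hL$, where $h$ is smooth and independent of $L$. On a compact time interval the maximum principle bounds $L$ from above, and then away from zero. By the Krylov--Safonov and Schauder estimates, any smooth positive initial value therefore gives a smooth positive solution for as long as the family $\Sigma_t$ is defined.

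Set $E=(u-1)^2/u$ and
\[
m(t)=\int_{\Sigma_t}(H_0-H)V,\qquad I(t)=\int_{\Sigma_t}\frac{(H_0-H)^2}H=\int_{\Sigma_t}EH_0 .
\]
Subtracting \eqref{QS} from \eqref{evol} and integrating by parts gives the formula of Lu and Miao \cite{LM} (see \cite{ST2} for $f=1$):
\begin{equation}\label{mprime}
m'=-\int_{\Sigma_t}fE\,(V\sigma_2+V_\nu H_0).
\end{equation}
The integrand of $I$ is homogeneous of degree one in $(H_0,H)$, with partial derivatives $2(u-1)$ and $1-u^2$. The same equations thus give
\begin{equation}\label{Iprime}
I'=\int_{\Sigma_t}\Big(-2fu|\nabla u|^2-2(u^2-1)\<\nabla u,\nabla f\>+f\sigma_2E-f(\sigma_2+n)(u-1)^2(u+2)\Big).
\end{equation}

We need the following case of the Positive Mass Theorem. It is due to Chru\'sciel and Herzlich \cite{CH} for spin manifolds, and in general it is \cite[Theorem 1.1]{HKLZ} with $k=g$. Let a complete connected $(n+1)$-manifold have $R\ge-n(n+1)$. Suppose that outside a compact set it is the exterior of a ball of $\Hy$ with a metric $b+e$ of scalar curvature $-n(n+1)$, where $e$ and its derivatives are $O(\exp(-(n+1)r))$ and $r$ is the distance to a point. Then for future causal $\zeta$, the flux of
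\begin{equation}\label{flux}
V(\dv e-d\tr e)+(\tr e)\,dV-e(\nabla V,\cdot)
\end{equation}
through large spheres has a non-negative limit. The divergence of \eqref{flux} is $V\dot R(e)$, where $\dot R$ is the linearization of the scalar curvature at $b$.

The next statement is essentially that of \cite{ST2,K}. We include the argument to cover non-spin fill-ins.

\begin{proposition}\label{inside}
If $\Sigma$ is strictly convex, $\zeta$ is future causal and $V_\nu\ge0$, then $\int_\Sigma(H_0-H)V\ge0$ for every fill-in with $H>0$.
\end{proposition}

\begin{proof}
Take $f=1$, so that the $\Sigma_t$ foliate the exterior of $D$, and solve \eqref{QS} with initial mean curvature $(1-\delta)H$, where $0<\delta<1$. The equation becomes
\[
H_0\,\partial_tu=u^2\Delta u+(\sigma_2+n)(u-u^3).
\]
Since $\kappa_i=1+O(e^{-2t})$, we have $(\sigma_2+n)/H_0=\frac{n+1}2+O(e^{-2t})$. Comparison with spatially constant barriers gives $u-1=O(e^{-(n+1)t})$. The metrics $e^{-2t}\gamma_t$ converge smoothly, so the interior parabolic estimates hold uniformly on cylinders of unit size for $b$. They give the same decay for all derivatives of $e=g_u-b=(u^2-1)dt^2$.

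By Lemma \ref{glue} we can attach this end to $\Omega$ and apply the Positive Mass Theorem. As $\dot R(e)=O(e^{-2(n+1)t})$, the function $V\dot R(e)$ is integrable, and the limit may be computed on $\Sigma_t$. There the flux is $\int VH_0(u^2-1)=2m(t)+o(1)$. Hence $\lim m(t)\ge0$. On $\Sigma_t$ we have $V_\nu(t)=V(0)\sinh t+V_\nu(0)\cosh t\ge0$, so $m$ is non-increasing by \eqref{mprime}. Thus $m(0)\ge0$, and we let $\delta\to0$.
\end{proof}

\section{A family of holographic inequalities}

In this section we prove Theorem \ref{spin}. We use the Dirac bundle $\mathcal E$ of \cite[Section 2]{HMR}, which is the spinor bundle of $\Omega$ for odd $n$ and two copies of it for even $n$. It has a parallel self-adjoint involution $\omega$ anticommuting with Clifford multiplication. Let $N$ be the inward normal, $\mathcal D$ the Dirac operator and $\D$ the boundary Dirac operator. Along $\Sigma$, the endomorphisms
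\[
K=iN\cdot,\qquad G=N\cdot\omega
\]
are self-adjoint involutions which anticommute with each other and with $\D$. Put $\mathcal D^+=\mathcal D-\frac{n+1}2i$, $\D^+=\D+\frac n2K$ and
\[
q(\Psi)=\int_\Sigma\big(2\<\D^+\Psi,\Psi\>-H|\Psi|^2\big).
\]
By a Killing spinor we mean a solution of $\nabla_Y\Psi=-\frac i2Y\cdot\Psi$. Such a spinor has no zeros unless it is trivial. Differentiation shows that $\nabla^2|\Psi|^2=|\Psi|^2g$, and that $\<K\Psi,\Psi\>$ is the outward derivative of $|\Psi|^2$. We take the following facts from \cite[Sections 2.3, 2.4, 3 and 4.1]{HMR}.
\begin{itemize}
\item[(a)] If $\mathcal D^+\Psi=0$, then $q(\Psi)\ge0$. If equality holds, $\Psi$ is a Killing spinor and $2\D^+\Psi=H\Psi$.
\item[(b)] With the boundary condition $G\chi=-\chi$, the operator $\mathcal D^+:H^1\to L^2$ is an isomorphism. This condition is elliptic, and smooth data give smooth solutions.
\item[(c)] For each future null $\zeta$, a Killing spinor of $\Hy$ restricts under the isospin immersion to a section $\phi$ of $\mathcal E|_\Sigma$ with
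\[
2\D^+\phi=H_0\phi,\qquad|\phi|^2=V,\qquad\<K\phi,\phi\>=V_\nu .
\]
\end{itemize}
In (c) either normal may be used on each component, since $G\phi$ has these properties for $-\nu$.

Let $J$ be one of the two self-adjoint involutions $J_\pm=\tau K\pm\sqrt{1-\tau^2}\,G$, and let $P=\frac12(1-J)$. We have
\begin{equation}\label{anti}
\D^+J+J\D^+=n\tau .
\end{equation}
In particular,
\begin{equation}\label{qchi}
q(\chi)=-\int_\Sigma(H+n\tau)|\chi|^2\qquad\text{if }J\chi=-\chi .
\end{equation}

\begin{lemma}\label{BVP}
If $H+n\tau>0$, then for every smooth section $\phi$ of $\mathcal E|_\Sigma$ there is a smooth $\Psi$ with $\mathcal D^+\Psi=0$ and $\Psi|_\Sigma=\phi+\chi$, where $J\chi=-\chi$.
\end{lemma}

\begin{proof}
Write $J=\cos\vartheta\,G+\sin\vartheta\,K$ and $W=e^{i\vartheta\omega/2}$. Then $J=W^{-1}GW$ and $W\mathcal DW=\mathcal D$. Up to a term of order zero, $\mathcal D^+$ with the condition $J\chi=-\chi$ is therefore equivalent to the problem in (b). It is thus elliptic of index zero. By (a) and \eqref{qchi}, an element of its kernel is a Killing spinor vanishing on $\Sigma$, hence is zero. So the operator is invertible, and we use it to correct a smooth extension of $\phi$.
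\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
Take $\phi$ as in (c) and $\Psi$ as in Lemma \ref{BVP}, and set $\lambda=\frac{H_0-H}{H+n\tau}$. Since $\D^+$ is self-adjoint, (a) and \eqref{qchi} give
\begin{align*}
0\le q(\Psi)&=\int_\Sigma\Big((H_0-H)\big(V+2\operatorname{Re}\<P\phi,\chi\>\big)-(H+n\tau)|\chi|^2\Big)\\
&=\int_\Sigma\Big((H_0-H)V+\frac{(H_0-H)^2}{H+n\tau}|P\phi|^2-(H+n\tau)|\chi-\lambda P\phi|^2\Big).
\end{align*}
The average of $|P\phi|^2$ over the two choices of $J$ is $\frac12(V-\tau V_\nu)$. Hence $-\<\E_\tau,\zeta\>\ge0$ for all future null $\zeta$.

Suppose that equality holds for one $\zeta$. For both choices of $J$, the spinor $\Psi$ is then Killing, with boundary value $\phi+\lambda P\phi$. By \eqref{anti}, the equation $2\D^+\Psi=H\Psi$ becomes
\[
\nabla\lambda\cdot N\cdot(1-J)\phi+\tfrac12\lambda(H+H_0)(1+J)\phi=0 .
\]
Subtracting the equations for $J_+$ and $J_-$ yields
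$\nabla\lambda\cdot N\cdot G\phi=\frac12\lambda(H+H_0)G\phi$.
The operator on the left is skew-adjoint and $G\phi$ has no zeros. Therefore $\lambda(H+H_0)=0$ and $\nabla\lambda=0$. The hypothesis on $H+H_0$ now forces $\lambda=0$, so that $H=H_0$ and $\E_\tau=0$. This hypothesis can be arranged: at a point of a component farthest from a given point of $\Hy$, one of the two normals has $H_0>n>-H$.

Assume then that $H=H_0$. Apply Lemma \ref{BVP} to the section equal to $\phi$ on one component and to zero on the others. We get $0\le q(\Psi)=-\int(H+n\tau)|\chi|^2$, so $\chi=0$ and $\Psi$ is a non-trivial Killing spinor. It has no zeros, so $\Sigma$ is connected. The function $U=|\Psi|^2$ satisfies $\nabla^2U=Ug$ and has Cauchy data $(V,V_\nu)$. Letting $\zeta$ run through a basis of future null vectors, we obtain a map $F$ as in Lemma \ref{extend}. Conversely, if such an extension exists, then $H=H_0$.
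\end{proof}

\begin{remark}
If $H>0$ and $\tau>0$, then
\[
\E_0-\E_\tau=\frac\tau2\int_\Sigma\frac{(H_0-H)^2}{H(H+n\tau)}(nX+H\nu).
\]
So the inequality $-\<\E_\tau,\zeta\>\ge0$ improves on that of Theorem \ref{HMRthm} whenever $nV+HV_\nu>0$.
\end{remark}

\section{The quasi-local mass of convex hypersurfaces}

The integrand of \eqref{mprime} has the sign of
\[
Z=V\Theta+V_\nu,\qquad\Theta=\sigma_2/\sigma_1 .
\]
For $n=2$ the parallel flow does not preserve the condition $Z\ge0$. We replace it by a flow which does.

\subsection{The flow with speed $1/V$}

Fix a future timelike $\zeta$ with $\beta(\zeta)=1$, and let
\[
f=1/V,\qquad w=\log V,\qquad y=V_\nu/V .
\]
By \eqref{static}, we have $|\nabla w|<1$ and
\begin{equation}\label{hessf}
\nabla^2f=f\,(-\gamma+yA+2\,dw\otimes dw).
\end{equation}
For $0\le t\le1$ define
\[
s=1-t,\qquad a=\frac3{1+2\min(\theta,1)}-1,\qquad\varphi=\frac{3as^3}{2(1+as^3)} .
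\]
Then $0\le\varphi\le1$, $\varphi|_{t=0}=1-\min(\theta,1)$, and $s\,d\varphi/ds=3\varphi-2\varphi^2$.

\begin{lemma}\label{flow}
The flow $\partial_tX=\nu/V$ starting from $\Sigma$ exists for all $t\ge0$ and consists of strictly convex hypersurfaces. For $0\le t\le1$,
\[
V\ge s,\qquad V_\nu\ge-s,\qquad Z\ge-s\varphi .
\]
\end{lemma}

\begin{proof}
The flow is the normal exponential map of $\Sigma$ for the metric $V^2b$, which is complete because $\zeta$ is timelike. From \eqref{evol}, \eqref{hessf} and $\partial_t\nu=fX-\nabla f$ we obtain
\begin{equation}\label{ode}
\partial_tV=y,\qquad\partial_tV_\nu=1+|\nabla w|^2,\qquad\partial_t(VA)=2(1-dw\otimes\nabla w)-A^2 .
\end{equation}
As $|\nabla w|<1$, the last equation preserves $A>0$. The induced metrics then increase, so the maps remain immersions. By \cite{dCW} they are embeddings onto boundaries of convex bodies. Initially $V\ge1$ and $V_\nu\ge-1$ by Lemma \ref{beta}, and the first two bounds follow from \eqref{ode}.

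For positive principal curvatures, the derivatives $\Theta_i=\partial\Theta/\partial\kappa_i=(\sigma_1^2-\sigma_1\kappa_i-\sigma_2)/\sigma_1^2$ are positive, and
\[
\sum_i\Theta_i=n-1-\frac{n\sigma_2}{\sigma_1^2}\ge\frac{n-1}2\ge\frac12,\qquad
\sum_i\Theta_i\kappa_i^2=2\Theta^2-\frac{3\sigma_3}{\sigma_1}\le2\Theta^2,
\]
where $\sigma_3=0$ if $n=2$. Since $V\Theta(A)=\Theta(VA)$, equation \eqref{ode} gives
\[
\partial_tZ\ge(1-|\nabla w|^2)-2\Theta^2+(1+|\nabla w|^2)=2-2\Theta^2 .
\]
For $t<1$ we have $0\le s\Theta\le V\Theta=Z-V_\nu\le Z+s$, and therefore
\[
\partial_tZ\ge2-2(1+Z/s)^2 .
\]
The function $-s\varphi$ solves the corresponding equation, and at $t=0$ we have $Z\ge\theta-1\ge-s\varphi$. We conclude by comparison along each trajectory.
\end{proof}

\subsection{Non-negativity of the quasi-local mass}

Let $u$ be a positive solution of \eqref{QS} along this flow, and set
\[
c(t)=s\big(1-(1+as^3)^{-1/2}\big).
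\]
Then $c(0)=c_\theta$, $c(1)=0$, $0\le c\le s$, and
\begin{equation}\label{cdot}
c'(t)=-\varphi-(1-\varphi)\,c/s\le0 .
\end{equation}

\begin{proposition}\label{monotone}
The function $m(t)+c(t)I(t)$ is non-increasing on $[0,1]$.
\end{proposition}

\begin{proof}
We first estimate the mixed term $2f(u^2-1)\<\nabla u,\nabla w\>$ of \eqref{Iprime}. Let $\Gamma(u)=(1-u)_+^2$, a $C^1$ function with $0\le\Gamma\le E$, and write $2(u^2-1)=\Gamma'(u)+\varrho(u)$. By \eqref{hessf} and $n\ge2$,
\[
\int f\,\Gamma'(u)\<\nabla u,\nabla w\>=\int\Gamma\,\Delta f=\int f\,\Gamma\,(yH_0-n+2|\nabla w|^2)\le\int fEH_0\,y_+ .
\]
The function $\varrho$ equals $2u(u-1)$ for $u\le1$ and $2(u+1)(u-1)$ for $u\ge1$. In both cases $|\varrho|\le4u|u-1|$, so
\[
\varrho\,\<\nabla u,\nabla w\>\le2u|\nabla u|^2+2u(u-1)^2\le2u|\nabla u|^2+n(u-1)^2(u+2).
\]
Thus \eqref{Iprime} gives $I'\le\int fEH_0(\Theta+y_+)$. Together with \eqref{mprime}, this yields
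\[
(m+cI)'\le\int_{\Sigma_t}EH_0\Big[c'-\Big(1-\frac cV\Big)\Theta-y+\frac cV\,y_+\Big].
\]
For $t<1$ we have $0\le c/V\le c/s\le1$. Where $y\ge0$, the bracket equals $c'-(1-c/V)(\Theta+y)\le0$. Where $y<0$, Lemma \ref{flow} and \eqref{cdot} give
\[
\Big(1-\frac cV\Big)\Theta+y=\Big(1-\frac cV\Big)\frac ZV+\frac cV\,y\ge-\varphi-(1-\varphi)\frac cV\ge c',
\]
and the bracket is again non-positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The inequality.} By continuity we may assume that $\zeta$ is timelike. If $\beta(\zeta)=0$, we apply Proposition \ref{inside}. Otherwise we scale $\zeta$ so that $\beta(\zeta)=1$, and solve \eqref{QS} along the flow of Lemma \ref{flow} for $0\le t\le1$, with initial mean curvature $(1-\delta)H$. Attaching this collar to $\Omega$ by Lemma \ref{glue} produces a fill-in of $\Sigma_1$ with mean curvature $H_0/u>0$. Since $V_\nu\ge0$ on $\Sigma_1$, Propositions \ref{inside} and \ref{monotone} give
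\[
m(0)+c_\theta I(0)\ge m(1)\ge0 .
\]
Letting $\delta\to0$ proves \eqref{mainineq}.

\emph{The case $H\not\equiv H_0$.} Let $\zeta$ be future null. If $c_\theta>0$, then \eqref{mainineq} and Lemma \ref{beta} give $-\<\M+c_\theta\Q,\zeta\>>0$. Suppose that $c_\theta=0$, that is, $\theta\ge1$. At a minimum point of $V$ on $D$ we have $V_\nu=-V$, so we can normalize $\beta(\zeta)=1$. For normalized timelike vectors tending to $\zeta$ we have $Z\ge0$ along the flow, and $m(1)\ge0$. By \eqref{mprime},
\[
m(0)\ge\int_0^{t_0}\!\!\int_{\Sigma_t}fEH_0Z\qquad(0<t_0<1).
\]
For small fixed $t_0$, the flow and $u$ depend continuously on the vector and on $\delta$. Hence this inequality, with $Z\ge0$, also holds for $\zeta$ and $\delta=0$. At $t=0$ we have $E\not\equiv0$, and $Z\ge V-1>0$ away from one point. So $m(0)>0$. In both cases $\M+c_\theta\Q$ is future timelike.

\emph{The case $H\equiv H_0$.} The vector vanishes, and we must identify $\Omega$. We use a variational argument in the manner of Corvino \cite{Co}. For $\zeta\in\Mi$ let $U_\zeta$ solve $\Delta U=(n+1)U$ on $\Omega$ with $U=V$ on $\Sigma$. Let first $\zeta\in D$. Then $U_\zeta>0$, and by Proposition \ref{inside} the left side of \eqref{green}, with $U=U_\zeta$, is non-positive whenever $\tilde H>0$. Since $\rho_g\ge0$, equation \eqref{psi} has a solution, and $-1<\psi\le0$ by the maximum principle. Thus $\tilde H\ge H>0$, and \eqref{green} forces $\rho_g=0$.

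Next apply Lemma \ref{conformal} to $g+\eps k$, where $k$ is a symmetric tensor supported in the interior and $|\eps|$ is small. Here $\psi=O(\eps)$ in $C^1$, and
\[
0\ge2\int_\Sigma V(\tilde H-H_0)=\eps\int_\Omega U_\zeta\,\dot R_g(k)+O(\eps^2).
\]
So $U_\zeta$ lies in the kernel of the adjoint of $\dot R_g$, which means that
\begin{equation}\label{stat}
\nabla^2U_\zeta=U_\zeta\,\mathcal P,\qquad\mathcal P=\operatorname{Ric}+(n+1)g .
\end{equation}
As $D$ spans $\Mi$, this holds for every $\zeta$. A solution of \eqref{stat} is determined by its $1$-jet at a point, and the $U_\zeta$ form a space of dimension $n+2$. Hence, given a tangent vector $Y$ at any point, some $U_\zeta$ vanishes there with gradient $Y$. Differentiating \eqref{stat}, we get
\[
\operatorname{Rm}(Y_1,Y_2)Y=g(Y,Y_1)\mathcal PY_2-g(Y,Y_2)\mathcal PY_1 .
\]
The left side is orthogonal to $Y$, so $\mathcal PY$ is proportional to $Y$ for every $Y$. Since $\tr\mathcal P=n+1$, we find $\mathcal P=g$.

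The map $F$ defined by $-\<F,\zeta\>=U_\zeta$ thus satisfies $\nabla^2F=g\otimes F$ and $F|_\Sigma=X$. Comparing $\Delta_\Sigma F=nF-H\partial_{\rm out}F$ with $\Delta_\Sigma X=nX-H_0\nu$ gives $\partial_{\rm out}F=\nu$. By Lemma \ref{extend}, $F$ is a local isometry. Extended by the identity to $\Omega\cup_\Sigma(\Hy\setminus D)$, it is a proper local homeomorphism onto $\Hy$, hence a bijection. So $F$ is an isometry of $\Omega$ onto $D$. The converse is immediate.
\end{proof}

\section{Spacelike energy-momentum vectors}

\subsection{Bending the boundary on a small scale}

For a symmetric matrix $B$ put $T(B)=(\tr B)\operatorname{Id}-B$. We fix normal coordinates $x\in\R^n$ on $\Sigma=\partial D$ centered at $p$.

\begin{proposition}\label{expansion}
Let $v\in C_c^\infty(\R^n)$ satisfy $\Delta v<H_0(p)$, and let $S=\nabla^2v$, with Euclidean derivatives. For small $\eps>0$ there is a fill-in of $\Sigma$, diffeomorphic to $D$, with $H>0$ and
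\[
\M=\frac{\eps^{n+2}}2\Big(X(p)\int_{\R^n}T\big(A_p-\tfrac13S\big)(\nabla v,\nabla v)\,dx+\nu(p)\int_{\R^n}|\nabla v|^2dx+o(1)\Big).
\]
\end{proposition}

\begin{proof}
Fix any $\zeta\in\Mi$. We write $\simeq$ for equality up to $o(\eps^{n+2})$.

\emph{Step 1: bending.} Let $r$ be the signed distance from $\Sigma$, positive outside $D$, and let $v_\eps(x)=\eps^2v(x/\eps)$. For $0\le t\le1$ consider the graph $\Sigma^t=\{r=tv_\eps\}$, parametrized by $\Sigma$. On the support of $v_\eps$, which has area $O(\eps^n)$, its shape operator is $A_t=A_p-tS(x/\eps)+O(\eps)$. The metric of $\Sigma^1$ is $\gamma+h$, where
\[
h=\eps^2(2vA_p+dv\otimes dv)(x/\eps)+O(\eps^3),\qquad\nabla^jh=O(\eps^{2-j}).
\]
Denote by $H_1,V_1,d\Sigma_1$ the mean curvature, the value of $V$ and the area element on $\Sigma^1$. On this support,
\[
V_1\,d\Sigma_1=\big(V+V_\nu v_\eps+\tfrac12V\tr h+O(\eps^4)\big)d\Sigma .
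\]
The family $\Sigma^t$ has normal speed $v_\eps(1+O(\eps^2))$. Integrating \eqref{first}, we therefore obtain
\begin{equation}\label{step1}
\begin{split}
\int_\Sigma V(H_1-H_0)\,d\Sigma\simeq{}&\int_\Sigma2v_\eps\int_0^1\big(V\sigma_2(A_t)+V_\nu\sigma_1(A_t)\big)dt\,d\Sigma\\
&-\int_\Sigma\sigma_1(A_1)\big(V_\nu v_\eps+\tfrac12V\tr h\big)d\Sigma .
\end{split}
\end{equation}

\emph{Step 2: restoring the boundary metric.} Let $\Omega$ be the domain bounded by $\Sigma^1$, and let $\eta\in C_c^\infty(\R)$ equal $1$ near $0$. Put
\[
\hat g=b+k,\qquad k=-\eta(r/\eps)\,h_{ij}(x)\,dx^idx^j .
\]
This metric induces exactly $\gamma$ on $\Sigma^1$. The tensor $k$ is supported in a ball $\mathcal B$ about $p$ of radius $O(\eps)$, and $\nabla^jk=O(\eps^{2-j})$. If $\dot H$ denotes the linearization of the mean curvature of $\Sigma^1$, then on $\mathcal B$
\[
\rho_{\hat g}=\dot R(k)+O(\eps^2)=O(1),\qquad\hat H-H_1=\dot H(k)+O(\eps^3)=O(\eps),
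\]
and both functions vanish elsewhere. With $\nu_1$ the outward normal of $\Sigma^1$, one has
\[
2\dot H(k)=(d\tr k-\dv k)(\nu_1)-\dv_{\Sigma^1}\big(k(\nu_1,\cdot)^{\top}\big)-\<A_1,k\>.
\]
Combining this with the divergence theorem for \eqref{flux} gives
\[
\int_\Omega V\dot R(k)+2\int_{\Sigma^1}V\dot H(k)=\int_{\Sigma^1}\big(\partial_{\nu_1}V\,\tr_{\Sigma^1}k-V\<A_1,k\>\big).
\]
Since $k$ restricts to $-h$ on $\Sigma^1$, we deduce that
\begin{equation}\label{step2}
\int_\Omega V\rho_{\hat g}+2\int_\Sigma V(\hat H-H_1)\,d\Sigma\simeq\int_\Sigma\<VA_1-V_\nu\gamma,h\>\,d\Sigma .
\end{equation}

\emph{Step 3: restoring the scalar curvature bound.} Pull $\hat g$ back to $D$ by the diffeomorphism $(x,r)\mapsto(x,r+\eta(r/\eps)v_\eps(x))$. The resulting metric is $b+O(\eps)$, has bounded first derivatives, and equals $b$ outside a ball of radius $O(\eps)$. Fix $q>n+1$, so that $W^{2,q}\subset C^1$. The operator $a_n(-\Delta_{\hat g}+n+1)+\rho_{\hat g}$ from $W^{2,q}\cap W^{1,q}_0$ to $L^q$ then converges in norm to the invertible operator $a_n(-\Delta_b+n+1)$. Moreover $\rho_{\hat g}\to0$ in $L^q$. So \eqref{psi}, for the metric $\hat g$, has a smooth solution with $\|\psi\|_{C^1}\to0$.

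Lemma \ref{conformal} now provides a fill-in of $(\Sigma,\gamma)$. Its mean curvature is $H=H_0-(\Delta v)(x/\eps)+o(1)$ uniformly, so $H>0$. Since $\psi$ vanishes on the boundary, $\psi=o(\eps)$ on $\mathcal B$. The functions $\rho_{\hat g}$ and $(n+1)V-\Delta_{\hat g}V$ are bounded and supported in $\mathcal B$, which has volume $O(\eps^{n+1})$. Hence \eqref{green} with $U=V$ gives
\[
2\int_\Sigma V(H-\hat H)\,d\Sigma\simeq2\int_\Sigma V_1(H-\hat H)\,d\Sigma\simeq\int_\Omega V\rho_{\hat g}.
\]

\emph{Step 4: the leading term.} Combine this with \eqref{step1} and \eqref{step2}, and rescale $x$. With $V$, $V_\nu$ and $A$ now evaluated at $p$, the limit of $\eps^{-n-2}\int_\Sigma V(H-H_0)$ is
\begin{multline*}
\int_{\R^n}\Big(2v\int_0^1\big(V\sigma_2(A-tS)+V_\nu\sigma_1(A-tS)\big)dt-V_\nu v\,\sigma_1(A-S)\\
-\tfrac12\big\<V\,T(A-S)+V_\nu\operatorname{Id},\,2vA+dv\otimes dv\big\>\Big)dx .
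\end{multline*}
The coefficient of $V_\nu$ in the integrand is $-\frac12|\nabla v|^2$. We have
\[
\sigma_2(A-tS)=\sigma_2(A)-t\<T(S),A\>+t^2\sigma_2(S),\qquad\<T(B),B\>=2\sigma_2(B),
\]
so the coefficient of $V$ is $\frac23v\,\sigma_2(S)-\frac12T(A-S)(\nabla v,\nabla v)$. Finally $T(S)$ is divergence free, whence $\int2v\,\sigma_2(S)=-\int T(S)(\nabla v,\nabla v)$. The limit is therefore
\[
-\frac12\int_{\R^n}\Big(V\,T\big(A-\tfrac13S\big)(\nabla v,\nabla v)+V_\nu|\nabla v|^2\Big)dx .
\]
As $\zeta$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Choose the coordinates so that $A=A_p$ is diagonal with largest entry $\kappa_1$. It suffices to show that both numbers in the definition of $\mu$ are limits of the quotients
\[
\mu(v)=\frac{\int T(A-\frac13S)(\nabla v,\nabla v)}{\int|\nabla v|^2},\qquad 0\ne v\in C_c^\infty(\R^n),\quad\Delta v<\sigma_1 .
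\]
First take $v=\delta\,\xi(x)\cos(jx_1)$ with a fixed non-zero $\xi\in C_c^\infty(\R^n)$. Letting $\delta\to0$ and then $j\to\infty$, we get $\mu(v)\to\sigma_1-\kappa_1$.

Next take $v=\chi(\frac12\<Ax,x\>)$, where $\chi$ is smooth and concave, vanishes on $[1,\infty)$, and satisfies $0\le\chi'<1$. Then $\nabla v=\chi'Ax$ and $S=\chi'A+\chi''Ax\otimes Ax$, so $\Delta v<\sigma_1$. Since $T(Ax\otimes Ax)$ annihilates $Ax$,
\[
T\big(A-\tfrac13S\big)(\nabla v,\nabla v)=\chi'^2\big(1-\tfrac13\chi'\big)\sum_i(\sigma_1-\kappa_i)\kappa_i^2x_i^2 .
\]
Let $\chi'\to1$ on $[0,1)$; geometrically, this slices a cap off $D$. The integral of $\kappa_ix_i^2$ over the ellipsoid $\<Ax,x\><2$ does not depend on $i$. Therefore
\[
\mu(v)\to\frac23\,\frac{\sum_i(\sigma_1-\kappa_i)\kappa_i}{\sum_i\kappa_i}=\frac{4\sigma_2}{3\sigma_1}.
\]
The last assertion holds because $\mu X(p)+\nu(p)$ has squared length $1-\mu^2$.
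\end{proof}

\subsection{The optimal constants}

We work in the Klein model. Near its origin the hyperbolic metric is close to the Euclidean one. The two metrics have the same geodesics, so the two second fundamental forms of a hypersurface are proportional, with a positive factor that tends to $1$ at the origin.

\begin{proof}[Proof of Corollary \ref{sharp}]
(1) Theorem \ref{main} covers $\theta_0\ge1$. If $\theta_0<1$, choose $\kappa>0$ with $\theta_0<(n-1)\kappa<1$. For small $\delta$ consider the ellipsoid centered at the origin with two semi-axes $\kappa\delta^2$ and $n-1$ semi-axes $\delta$. For an ellipsoid with semi-axes $a_i$, the Euclidean normal curvature in a unit direction $e$ is $d\sum e_i^2/a_i^2$, where $d\ge\min a_i$ is the distance from the origin to the tangent hyperplane. Every tangent space meets the plane of the two short axes non-trivially. So all principal curvatures are at least $\kappa$ and the largest is at least $1/(\kappa\delta^2)$. At the end of a short axis they are $1/(\kappa\delta^2),\kappa,\dots,\kappa$.

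The hyperbolic principal curvatures differ from these by factors $1+o(1)$. As $\Theta$ is increasing in each $\kappa_i$, we get $\min\Theta\ge(n-1)\kappa-o(1)>\theta_0$. At the end of a short axis, $\mu\le(n-1)\kappa+o(1)<1$. Theorem \ref{counter} gives a fill-in with spacelike $\M$.

(2) Write $\M=(\M',M_0)$, with time component $M_0$. Inequality \eqref{mainineq} for all $\zeta\in\partial B(R_1)\subset D$ says that $|\M'|\le M_0\coth R_1$. So $\alpha=\coth R_1$ is admissible. (For $n=2$ this half also follows from the inequality for interior points in \cite{ST2}.)

For the converse, let $p\in\partial B(R_1)$. Choose a smooth convex body between $B(R_1)$ and $B(R_2)$ whose boundary coincides near $p$ with the hyperplane tangent to $B(R_1)$, and let $j(z)$ be its gauge function in the Klein model. The bodies
\[
\big\{z:(1-\delta)j(z)+\delta|z|\coth R_1\le1\big\},\qquad0<\delta<1,
\]
are strictly convex and lie between the two balls. Their boundaries touch $\partial B(R_1)$ at $p$, where their principal curvatures tend to zero with $\delta$. By Theorem \ref{counter}, they have fill-ins for which positive multiples of $\M$ tend to $\nu(p)=(\xi\cosh R_1,\sinh R_1)$, where $|\xi|=1$. If $\alpha<\coth R_1$, then $\M_\alpha$ is eventually neither future causal nor zero.
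\end{proof}

\subsection{The two dimensional case}

\begin{proof}[Proof of Corollary \ref{3D}]
By \cite{P,dCW}, a sphere with $K>-1$ embeds isometrically in $\mathbb H^3$, uniquely up to congruence, as a strictly convex surface. The Gauss equation gives $\sigma_2=K+1$, and $\sigma_1-\max\kappa_i$ is the smaller principal curvature. For the geodesic sphere of radius $r$ we have $\sigma_2/\sigma_1=\frac12\coth r$. All the assertions now follow from Theorems \ref{main} and \ref{counter}.
\end{proof}

\end{document}
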